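\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Conv}{\mathcal C}
\newcommand{\Fil}{\mathcal F}

\title{Underlying lattices, normal values and abelian $\ell$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a countable lattice-ordered group is isomorphic, as a lattice, to an abelian lattice-ordered group if and only if it is normal-valued. For totally ordered groups this goes back to Mal'cev. It fails in cardinality $\aleph_1$, already for nilpotent groups. In every cardinality, the normal-valued groups are those whose poset of prime lattice filters does not embed $N$. We then turn to the groups whose operation is determined by their lattice. Their class is closed under $\ell$-ideals, it omits some subdirect product of copies of $\ZZ$, and it has a non-archimedean member. These results answer five questions from the list of Bludov, Glass, Kopytov and Medvedev.
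\end{abstract}
\maketitle

\section{Introduction}

Our subject is how much of a lattice-ordered group ($\ell$-group) is remembered by its lattice. A countable chain remembers very little. Mal'cev \cite{malcev} determined the order types of the countable totally ordered groups, and each of them is the type of an abelian one. In the other direction, Ohkuma \cite{ohkuma} studied chains which determine their group operation. Conrad and Darnel \cite{cd86,cd92} found large classes of $\ell$-groups with such a \emph{unique addition}, among them the free abelian $\ell$-groups; see also \cite{jakubik90,jakubik91}. The list of unsolved problems \cite{bgkm} contains five questions on this theme, Problems 1.4 and 1.20--1.23. We answer all five.

Problem 1.4 asks whether every countable $\ell$-group has the same lattice as an abelian one. We find the exact dividing line: this holds if and only if the $\ell$-group is normal-valued. Thus a countable lattice cannot force noncommutativity anywhere in this variety, and it forces it everywhere outside. The obstruction is a configuration of four prime filters. When it is absent, we build an abelian $\ell$-group whose elements have the same leading terms as those of the given group, and we show that leading terms determine a countable lattice. Countability is needed, as we see on a nilpotent example.

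The other four problems, due to Conrad and Darnel, concern unique addition. We prove that this property passes to $\ell$-ideals, that a subdirect product of Ohkuma groups may fail to have it, and that it does not imply the archimedean property. The last statement contradicts an assertion in the literature; see Remark \ref{rem:jakubik}.

The results are stated in Section \ref{section:presentation}, together with the short deductions. The longer proofs occupy the five sections which follow it. Section \ref{section:prerequisites} collects the background. A reader familiar with $\ell$-groups needs only its last subsection, where gauges are defined.

\section{Prerequisites}\label{section:prerequisites}

\subsection{Posets and prime filters}
We denote by $N$ the poset on $\{1,2,3,4\}$ whose only strict comparabilities are $1<2$, $3<2$ and $3<4$. A poset \emph{embeds} $N$ if it has an induced subposet isomorphic to $N$. A \emph{prime filter} of a lattice $L$ is a nonempty proper final segment which is closed under $\wedge$ and whose complement is closed under $\vee$. We write $\Fil(L)$ for the set of prime filters, ordered by inclusion. In a distributive lattice, for any fixed $c$, an element $x$ is determined by $x\vee c$ and $x\wedge c$.

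\subsection{Lattice-ordered groups}
An \emph{$\ell$-group} is a group with a lattice order invariant under left and right translations. We use multiplicative notation, except for abelian groups. We set $G^+:=\{x:x\geq1\}$, $x^+:=x\vee1$, $x^-:=x^{-1}\vee1$ and $|x|:=x^+\vee x^-=x^+x^-$. Then $x=x^+(x^-)^{-1}$ and $x^+\wedge x^-=1$. The group is \emph{archimedean} if there are no $a,b>1$ with $a^n\leq b$ for all $n$. The following facts can be found in \cite{bkw,darnel}.

\begin{enumerate}[(F1)]
\item The lattice of $G$ is distributive and $G$ is torsion-free. If $a,b\in G^+$ and $1\leq x\leq ab$, then $x=a'b'$ with $1\leq a'\leq a$ and $1\leq b'\leq b$.
\item The \emph{convex $\ell$-subgroups} are the subgroups $C$ such that $c\in C$ and $|x|\leq|c|$ imply $x\in C$. They form a distributive sublattice $\Conv(G)$ of the lattice of subgroups. The normal ones are the \emph{$\ell$-ideals}.
\item For $C\in\Conv(G)$, the set $G/C$ of left cosets is a lattice on which $G$ acts by automorphisms, and $x\mapsto xC$ is a lattice homomorphism. We call $C$ \emph{prime} if $G/C$ is a chain (we allow $C=G$). Equivalently, $a\wedge b=1$ implies $a\in C$ or $b\in C$. The members of $\Conv(G)$ containing a given prime are prime and form a chain.
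\item A \emph{value} of $g\neq1$ is a member of $\Conv(G)$ maximal among those omitting $g$. Every member omitting $g$ is contained in a value of $g$. A value $V$ of $g$ is prime, and there is a least $V^*\in\Conv(G)$ properly containing it; moreover $g\in V^*$. We have $x\leq y$ if and only if $xV\leq yV$ for every value $V$.
\item Write $x\perp y$ if $|x|\wedge|y|=1$. In this case $xy=yx$, $xy\vee1=x\vee y\vee1$ and $xy\wedge1=x\wedge y\wedge1$. The \emph{polar} $S^\perp:=\{x:x\perp s\text{ for all }s\in S\}$ of a subset $S$ belongs to $\Conv(G)$.
\item Every abelian $\ell$-group is a subdirect product of totally ordered groups.
\end{enumerate}

\subsection{Normal-valued $\ell$-groups}
An $\ell$-group is \emph{normal-valued} if every value $V$ is normal in $V^*$. In this case $V^*/V$ embeds into $\RR$, by H\"older's theorem. Wolfenstein \cite{wolfenstein} proved that $G$ is normal-valued if and only if
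\begin{equation}\label{eq:wolf}
ab\leq b^2a^2\quad\text{for all }a,b\in G^+.
\end{equation}
In particular, subdirect products of totally ordered groups are normal-valued. We need the following known variant.

\begin{lemma}\label{lem:permute}
For an $\ell$-group $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is normal-valued;
\item $ab\leq b^4a^4$ for all $a,b\in G^+$;
\item $C\vee D=CD$ for all $C,D\in\Conv(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)\Rightarrow(ii)$ follows from (\ref{eq:wolf}).

$(ii)\Rightarrow(iii)$ By induction on its length, a product of elements of $C\cup D$ has an upper bound in $C^+D^+$ and one in $D^+C^+$. Let $g\in C\vee D$. Take $c\in C^+$ and $d\in D^+$ with $g^{-1}\leq dc$. Then $1\leq cgd\leq c'd'$ for some $c'\in C^+$ and $d'\in D^+$. By (F1), $cgd\in CD$, hence $g\in CD$.

$(iii)\Rightarrow(i)$ Let $V$ be a value and $g\in V^*$. Both $V$ and $gVg^{-1}$ are maximal proper convex $\ell$-subgroups of $V^*$. If they differ, then $g\in V^*=gVg^{-1}V$. This gives $g\in V$, which is absurd.
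\end{proof}

\subsection{Unique addition}
A group operation $\circ$ on an $\ell$-group $G$ is \emph{admissible} if it has the same neutral element as $G$ and turns the lattice of $G$ into an $\ell$-group. We say that $G$ has a \emph{unique addition} if its own operation is the only admissible one. Such a group is abelian, since the opposite operation is admissible. Furthermore, each of its lattice automorphisms fixing $0$ is additive, by transport of structure. The next lemma is folklore.

\begin{lemma}\label{lem:polar}
All admissible operations define the same relation $\perp$, and they agree on the pairs $(x,y)$ with $x\perp y$.
\end{lemma}
\begin{proof}
We have $x\perp y$ if and only if each of $x\vee1$, $x\wedge1$ is orthogonal to each of $y\vee1$, $y\wedge1$. Two elements above $1$ are orthogonal when their meet is $1$, and two elements below $1$ when their join is $1$. If $u\geq1\geq v$, then $u\perp v$ if and only if some $z$ satisfies $z\vee1=u$ and $z\wedge1=v$. So $\perp$ is defined by the lattice and $1$. The second assertion follows from (F5).
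\end{proof}

\subsection{Leading terms and gauges}
Let $G$ be normal-valued and let $\Gamma$ be the set of its values. As in the Conrad--Harvey--Holland representation \cite{chh}, we fix for each $V\in\Gamma$ an $\ell$-homomorphism $\lambda_V:V^*\to\RR$ with kernel $V$. The \emph{leading term} of $g\in G$ is the function $\widehat g:\Gamma\to[-\infty,+\infty]$ given by
\[
\widehat g(V):=\begin{cases}\lambda_V(g)&\text{if }g\in V^*,\\ +\infty&\text{if }gV^*>V^*,\\ -\infty&\text{if }gV^*<V^*.\end{cases}
\]
We set $\widehat G:=\{\widehat g:g\in G\}$ and we compare functions pointwise. The sum of two extended reals is \emph{defined} unless they are opposite infinities.

\begin{definition}
A \emph{$G$-gauge} on an $\ell$-group $H$ is a map $\mu$ from $H$ onto $\widehat G$ such that, with $\mu_V(x):=\mu(x)(V)$, the following hold for all $x,y\in H$ and $V\in\Gamma$:
\begin{enumerate}[(G1)]
\item $\mu_V(x^{-1})=-\mu_V(x)$, and $\mu_V(xy)=\mu_V(x)+\mu_V(y)$ whenever this sum is defined;
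\item $\mu_V(x^+)=\max(\mu_V(x),0)$;
\item $\mu(x)=0$ only if $x=1$.
\end{enumerate}
\end{definition}

By (G2) and (G3), applied to $x^{-1}$ and $x^-$, we have $x\geq1$ if and only if $\mu(x)\geq0$. It follows from (G1) that each $\mu_V$ is order preserving and that $\mu(|x|)=|\mu(x)|$.

\begin{lemma}\label{lem:gauge}
The map $g\mapsto\widehat g$ is a $G$-gauge on $G$.
\end{lemma}
\begin{proof}
For elements of $V^*$, conditions (G1) and (G2) at $V$ hold because $\lambda_V$ is an $\ell$-homomorphism. In general $\widehat x(V)=+\infty$ if and only if $x^+\notin V^*$, and $\widehat x(V)=-\infty$ if and only if $x^-\notin V^*$. This gives (G2) and the first half of (G1). For the second half we may assume, taking inverses, that one of $\widehat x(V),\widehat y(V)$ is $+\infty$ and neither is $-\infty$. Then $xyV^*\geq xV^*\geq V^*$ and one of these inequalities is strict. Finally, $\widehat x(V)\neq0$ when $V$ is a value of $x$.
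\end{proof}

\section{Presentation of the main results}\label{section:presentation}

\subsection{The lattices of normal-valued $\ell$-groups}
The definition of a normal-valued $\ell$-group involves conjugation. Our first result, proved in Section \ref{section:filters}, shows that the notion depends only on the lattice.

\begin{theorem}\label{thm:N}
An $\ell$-group $G$ is normal-valued if and only if $\Fil(G)$ does not embed $N$.
\end{theorem}

For countable groups this is the only obstruction to commutativity.

\begin{theorem}\label{thm:main}
For a countable $\ell$-group $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is normal-valued;
\item $G$ is isomorphic, as a lattice, to an abelian $\ell$-group;
\item $\Fil(G)$ does not embed $N$.
\end{enumerate}
\end{theorem}

In particular, Problem 1.4 of \cite{bgkm} has a negative answer: the free $\ell$-group on two generators is countable and fails (\ref{eq:wolf}). Lattices with no abelian structure were known among large permutation groups. Holland \cite{holland} found an $\ell$-group which is not a chain and has a Hausdorff interval topology, something impossible in the abelian case. Jambu-Giraudet \cite{giraudet} showed that many doubly transitive $\ell$-groups are interpretable in their lattices. A countable counterexample can also be extracted from these by the L\"owenheim--Skolem theorem. The substance of Theorem \ref{thm:main} is the exact criterion, and above all the implication $(i)\Rightarrow(ii)$. It rests on two propositions, proved in Sections \ref{section:splitting} and \ref{section:gauges}.

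\begin{proposition}\label{prop:existence}
If $G$ is countable and normal-valued, then some countable abelian $\ell$-group has a $G$-gauge.
\end{proposition}

Let $\mu$ and $\mu'$ be $G$-gauges on $H$ and $H'$. A partial map $f$ from $H$ to $H'$ is an \emph{isometry} if $\mu'(f(x)^{-1}f(y))=\mu(x^{-1}y)$ for all $x,y$ in its domain. An isometry is injective, and it preserves and reflects the order.

\begin{proposition}\label{prop:extension}
Let $H$ and $H'$ be countable normal-valued $\ell$-groups with $G$-gauges. Every isometry with finite domain extends to an isometry of $H$ onto $H'$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)\Rightarrow(ii)$ Let $A$ be given by Proposition \ref{prop:existence}. By Lemma \ref{lem:gauge} and Proposition \ref{prop:extension}, the map $1\mapsto0$ extends to an isometry of $G$ onto $A$. This is a lattice isomorphism. The implications $(ii)\Rightarrow(iii)\Rightarrow(i)$ follow from Theorem \ref{thm:N}, since abelian $\ell$-groups are normal-valued.
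\end{proof}

It follows from a theorem of Wehrung \cite{wehrung} that for every countable $\ell$-group $G$ there is an abelian $\ell$-group $A$ with $\Conv(G)\cong\Conv(A)$. In the normal-valued case our isomorphism matches the elements, the convex $\ell$-subgroups and their cosets all at once (see Section \ref{section:gauges}).

\begin{corollary}\label{cor:cosets}
Let $G$ be countable and normal-valued. There are an abelian $\ell$-group $A$ and a lattice isomorphism $f:G\to A$ such that:
\begin{enumerate}[(a)]
\item $C\mapsto f(C)$ is an isomorphism of $\Conv(G)$ onto $\Conv(A)$;
\item $f(xC)=f(x)+f(C)$ for all $x\in G$ and $C\in\Conv(G)$;
\item $V^*/V$ and $f(V^*)/f(V)$ are isomorphic ordered groups for every value $V$.
\end{enumerate}
\end{corollary}

In arbitrary cardinality we obtain the following.

\begin{corollary}\label{cor:logic}
There is a first order sentence $\sigma$ in the language of lattices which holds in an $\ell$-group exactly when it is normal-valued. An $\ell$-group is normal-valued if and only if its lattice is elementarily equivalent to that of an abelian $\ell$-group.
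\end{corollary}
\begin{proof}
Let $\alpha(\cdot)$ say that $\cdot$ turns a lattice into an $\ell$-group, and let $\nu(\cdot)$ be the law (\ref{eq:wolf}). By Theorem \ref{thm:N}, $\alpha(\cdot)$ and $\nu(\cdot)$ together imply $\alpha(\circ)\rightarrow\nu(\circ)$. Craig's interpolation theorem \cite{craig} gives an interpolant $\sigma$ in the common language. For the second assertion, apply Theorem \ref{thm:main} to a countable elementary substructure, and use $\sigma$ for the converse.
\end{proof}

Elementary equivalence cannot be replaced by isomorphism. In Section \ref{section:words} we prove:

\begin{theorem}\label{thm:nilpotent}
There is an $\ell$-group of cardinality $\aleph_1$ which is nilpotent of class $2$, is a subdirect product of totally ordered groups, and is not isomorphic as a lattice to any abelian $\ell$-group.
\end{theorem}

\subsection{Groups with a unique addition}
A lattice automorphism $h$ of an $\ell$-group \emph{preserves polars} if $\{h(x)\}^\perp=\{x\}^\perp$ for all $x$. Such a map fixes the neutral element. The next result answers Problem 1.23 of \cite{bgkm} positively.

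\begin{theorem}\label{thm:ideals}
For an abelian $\ell$-group $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has a unique addition;
\item the identity is the only lattice automorphism of $G$ which preserves polars;
\item every $\ell$-ideal of $G$ has a unique addition.
\end{enumerate}
\end{theorem}

An \emph{Ohkuma group} is a totally ordered group whose order automorphisms are all translations. The simplest one is $\ZZ$. Problems 1.20 and 1.22 of \cite{bgkm} ask whether the addition of a subdirect product of Ohkuma groups is defined by its lattice, and whether it is unique. The lattice need not even determine the group up to isomorphism.

\begin{theorem}\label{thm:ohkuma}
There is a nontrivial countable subdirect product of copies of $\ZZ$ which is isomorphic, as a lattice, to a divisible abelian $\ell$-group.
\end{theorem}

Both theorems are proved in Section \ref{section:unique}. Finally, Problem 1.21 of \cite{bgkm} asks whether an $\ell$-group with a unique addition is archimedean. The answer depends on the cardinality.

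\begin{theorem}\label{thm:archimedean}
\begin{enumerate}[(a)]
\item Every countable $\ell$-group with a unique addition is archimedean.
\item There is a non-archimedean $\ell$-group of cardinality $\aleph_1$ with a unique addition.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:jakubik}
\emph{Although \cite{bgkm} lists the question as open, the title of the earlier note \cite{jakubik91} asserts a positive answer with no restriction on cardinality. We have not seen the argument given there. Part $(a)$ is a special case of that assertion, and we claim no priority for it. Part $(b)$ shows that, with unique addition defined as above, the assertion is false in general. The proof of $(b)$ uses only Lemmas \ref{lem:polar} and \ref{lem:local}, and no other result depends on it.}
\end{remark}

Section \ref{section:filters} deals with prime filters. Section \ref{section:splitting} constructs the abelian $\ell$-group of Theorem \ref{thm:main}, and Section \ref{section:gauges} constructs the isomorphism. Section \ref{section:unique} treats $\ell$-ideals and subdirect products. Section \ref{section:words} gives the two examples of cardinality $\aleph_1$.

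\section{Prime filters and a proof of Theorem \ref{thm:N}}\label{section:filters}

Let $F$ be a prime filter of an $\ell$-group $G$. Its \emph{trace} is the relation
\[x\leq_Fy\quad\text{if}\quad gx\in F\text{ implies }gy\in F\text{ for all }g\in G.\]
Pouzet and Zaguia \cite{pz} use traces to pass from a compatible order without $2\oplus2$ to a compatible total quasi-order, and then to the subgroup formed by the class of the neutral element. The next lemma does the same for the relation $gx\in F$. For the corresponding passage from prime lattice ideals to prime ideals in MV-algebras, see \cite{ggm}.

\begin{lemma}\label{lem:trace}
The relation $\leq_F$ is a total quasi-order containing $\leq$. The class of $1$ is $P_F:=\{x:Fx=F\}$, and this is a prime subgroup.
\end{lemma}
\begin{proof}
Clearly $\leq_F$ is a quasi-order containing $\leq$, and the class of $1$ is the subgroup $P_F$, which is therefore convex. Every $\ell$-group satisfies
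\[gx\wedge hy\leq gy\vee hx.\]
Indeed, for a value $V$, either $xV\leq yV$ and then $gxV\leq gyV$, or $yV\leq xV$ and then $hyV\leq hxV$. So $gx,hy\in F$ implies $gy\in F$ or $hx\in F$. This says that $\leq_F$ is total. Since $F$ is a prime filter, $x\vee y$ is equivalent to the $\leq_F$-larger of $x,y$, and $x\wedge y$ to the smaller. Hence $P_F$ is a sublattice, and $a\wedge b=1$ implies $a\in P_F$ or $b\in P_F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:N}}
Suppose that $G$ is normal-valued and that $F_1\subset F_2\supset F_3\subset F_4$ is a copy of $N$ in $\Fil(G)$. Set $P_j:=P_{F_j}$, and $J_i:=P_i\vee P_{i+1}$ for $i=1,2,3$. By (F3), $J_2$ is comparable to $J_1$ and to $J_3$. If it is contained in both, then $J_1$ and $J_3$ are comparable. So some $J_i$ contains the other two, and hence all the $P_j$.

Let $F\subset F'$ be the filters $F_i$ and $F_{i+1}$ in increasing order, and set $E:=FJ_i$. This is a final segment, and Lemma \ref{lem:permute} gives
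\begin{equation}\label{eq:between}
F\subseteq E=FP_FP_{F'}=FP_{F'}\subseteq F'.
\end{equation}
For each $j$, both $E$ and $F_j$ are inverse images of final segments of the chain $G/P_j$, so they are comparable. Hence two incomparable filters among the $F_j$ lie strictly on the same side of $E$. Applying this to $(F_3,F_1)$, $(F_1,F_4)$ and $(F_4,F_2)$, we find that all four lie strictly on the same side of $E$. This contradicts (\ref{eq:between}).

Conversely, suppose that $G$ is not normal-valued. By Lemma \ref{lem:permute} and (F4), there are $a,b\in G^+$ and a value $V$ such that the point $o:=V$ of the chain $G/V$ satisfies $b^4a^4o<abo$. Then $a^2o<abo$ and $b^4o<abo$. Hence
\[o\leq ao<bo<b^2o<b^3o<b^4o<abo.\]
For $s,t\in G/V$ set $F(s,t):=\{g:gs\geq t\}$. This is a prime filter, because $g\mapsto gs$ is a lattice homomorphism onto a chain with no least element. Let
\[F_1:=F(bo,abo),\quad F_2:=F(bo,b^3o),\quad F_3:=F(o,b^3o),\quad F_4:=F(o,bo).\]
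Then $F_1\subseteq F_2\supseteq F_3\subseteq F_4$. Moreover $a\in F_1\setminus F_4$, $b^3\in F_3\setminus F_1$ and $b\in F_4\setminus F_2$, which excludes every other inclusion. So $\Fil(G)$ embeds $N$.\hfill$\Box$

\section{Splitting positive elements and a proof of Proposition \ref{prop:existence}}\label{section:splitting}

Let $G$ be countable and normal-valued. The leading term of a product of positive elements does not depend on the order of the factors. This lets us run a Euclidean algorithm in $G^+$ and record it in a free abelian group.

A \emph{labelled set} is a finite set $X$ with a label $g_v\in G^+$ for each $v\in X$. Let $(e_v)_{v\in X}$ be the standard basis of $\ZZ^X$. For $p\in\NN^X$ set $\rho(p):=\sum_vp_v\widehat{g_v}$, with $0\cdot\infty=0$. The map $\rho$ is additive, and $\rho(p)$ is the leading term of an element of $G^+$ by Lemma \ref{lem:gauge}. We enlarge $X$ to $X':=X\cup\{w\}$ in two ways.
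\begin{itemize}
\item \emph{Adjunction.} Give $w$ any label in $G^+$, and map $\ZZ^X$ to $\ZZ^{X'}$ by inclusion.
\item \emph{Splitting at distinct $u,v\in X$.} Give $w$ the label $m:=g_u\wedge g_v$. Replace $g_u$ and $g_v$ by $m^{-1}g_u$ and $m^{-1}g_v$, whose meet is $1$. Map $e_u$ to $e_u+e_w$, map $e_v$ to $e_v+e_w$, and fix the other basis vectors.
\end{itemize}
Both homomorphisms are injective, send $\NN^X$ into $\NN^{X'}$ and preserve $\rho$.

A \emph{conflict} of $a\in\ZZ^X$ is a pair $(u,v)$ with $a_u>0>a_v$ and $g_u\wedge g_v\neq1$. Its \emph{weight} is $a_u-a_v$. The following descent is the one used by De Concini and Procesi \cite{dcp} for subdividing fans; see also \cite{panti}. It does not require the labels to commute.

\begin{lemma}\label{lem:descent}
For every $a\in\ZZ^X$ there is a finite sequence of splittings after which the image of $a$ has no conflict.
\end{lemma}
\begin{proof}
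Split at a conflict $(u,v)$ of maximum weight $k$. The old coordinates of $a$ are unchanged, and $a_w=a_u+a_v$. The pair $(u,v)$ is no longer a conflict. Labels only decrease, so every new conflict involves $w$. Suppose that $(w,t)$ is a conflict. Since $m\leq g_u$, the pair $(u,t)$ was a conflict before the splitting, and $a_w-a_t<a_u-a_t\leq k$. Likewise, a conflict $(t,w)$ has weight $a_t-a_w<a_t-a_v\leq k$. So there are fewer conflicts of weight $k$ and none of larger weight. We conclude by induction on $k$ and on the number of conflicts of weight $k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:existence}}
Enumerate $G^+$. Starting from $X_0:=\varnothing$, we obtain $X_{n+1}$ from $X_n$ as follows. First adjoin the $n$-th element of $G^+$. Then apply Lemma \ref{lem:descent} successively to the images of the finitely many vectors of $\ZZ^{X_0},\dots,\ZZ^{X_n}$ with coordinates in $[-n,n]$. Let $B$ be the direct limit of the groups $\ZZ^{X_n}$, and let $M\subseteq B$ be the union of the images of the $\NN^{X_n}$. We get an additive map $\rho$ from $M$ onto $\{\widehat g:g\in G^+\}$.

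Call $(p,q)\in M^2$ \emph{reduced} if at each $V\in\Gamma$ one of $\rho(p)$, $\rho(q)$ vanishes. The positive and negative parts of a vector with no conflict form a reduced pair, because values are prime. So every $a\in B$ is $p-q$ for some reduced pair. We set
\[\mu(a):=\rho(p)-\rho(q).\]

\begin{claim}\label{claim:additive}
The map $\mu$ is well defined, satisfies (G1), and has image $\widehat G$.
\end{claim}
\noindent{\bf Proof of Claim \ref{claim:additive}.}
Let $(p_i,q_i)$, $i=1,2,3$, be reduced pairs with $(p_1-q_1)+(p_2-q_2)=p_3-q_3$. Fix $V$ and let $r_i,s_i\in[0,\infty]$ be the values of $\rho(p_i),\rho(q_i)$ at $V$. Then
\[r_1+r_2+s_3=s_1+s_2+r_3.\]
Suppose that $(r_1-s_1)+(r_2-s_2)$ is defined. By symmetry we may assume that $s_1$ and $s_2$ are finite. If $s_3=\infty$ then $r_3=0$, and only the left side is infinite. So $s_3$ is finite, and $r_3-s_3=(r_1-s_1)+(r_2-s_2)$. The case $p_2=q_2=0$ shows that $\mu$ is well defined. The general case gives (G1), since clearly $\mu(-a)=-\mu(a)$.

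If $(p,q)$ is reduced with $\rho(p)=\widehat g$ and $\rho(q)=\widehat h$, then $\mu(p-q)$ is the leading term of $gh^{-1}$. Conversely, given $g\in G$, choose $p,q$ with $\rho(p)=\widehat{g^+}$ and $\rho(q)=\widehat{g^-}$. This pair is reduced and $\mu(p-q)=\widehat g$.\hfill$\Box$
\medskip

By Claim \ref{claim:additive}, $B_0:=\{a:\mu(a)=0\}$ is a subgroup and $\mu$ is constant on its cosets. So $\mu$ induces a map on $A:=B/B_0$ which satisfies (G1) and (G3). The set $\{a\in A:\mu(a)\geq0\}$ is the positive cone of a compatible order on $A$.

\begin{claim}\label{claim:lattice}
If $(p,q)$ is reduced and $a=p-q$, then $p$ is the least upper bound of $a$ and $0$ in $A$.
\end{claim}
\noindent{\bf Proof of Claim \ref{claim:lattice}.}
It is an upper bound, since $\mu(p)=\rho(p)$ and $\mu(p-a)=\rho(q)$. Let $c$ be another upper bound and let $V\in\Gamma$. If $\mu_V(p)=0$, then $\mu_V(c-p)=\mu_V(c)\geq0$. Otherwise $\mu_V(q)=0$, and $\mu_V(c-p)=\mu_V(c-a)\geq0$. Hence $c\geq p$.\hfill$\Box$
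\medskip

Thus $A$ is a countable abelian $\ell$-group. Moreover $\mu(a^+)=\rho(p)=\max(\mu(a),0)$, which is (G2).\hfill$\Box$

\section{Some properties of gauges and a proof of Proposition \ref{prop:extension}}\label{section:gauges}

In this section $G$ is normal-valued and $\mu$ is a $G$-gauge on an $\ell$-group $H$. The first lemma reduces questions on infinite values of leading terms to questions on finite ones.

\begin{lemma}\label{lem:top}
\begin{enumerate}[(a)]
\item Let $f_1,\dots,f_n\in\widehat G$ and $V\in\Gamma$, with some $f_i(V)$ infinite. Then there is $W\in\Gamma$ such that the $f_i(W)$ are finite and not all zero, and such that, whenever $f_i(W)\neq0$, $f_i(V)$ is infinite with the sign of $f_i(W)$.
\item Let $h_1,\dots,h_n,k\in H$. Suppose that $\mu_W(k)\geq\max_i|\mu_W(h_i)|$ for every $W$ at which all the $\mu_W(h_i)$ are finite. Then $k\geq1$.
\end{enumerate}
\end{lemma}
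\begin{proof}
$(a)$ Write $f_i=\widehat{g_i}$ and $u:=|g_1|\vee\dots\vee|g_n|$. Since $u\notin V^*$, some value $W$ of $u$ contains $V^*$. All the $g_i$ lie in $W^*$, and not all lie in $W$. If $f_i(W)>0$, then $g_i^+\notin W$, so $g_i^+\notin V^*$ and $f_i(V)=+\infty$. The negative case is symmetric.

$(b)$ Suppose that $\mu_V(k)<0$. Then some $\mu_V(h_i)$ is infinite. Apply $(a)$ to $\mu(h_1),\dots,\mu(h_n)$ and $\mu(k)$. At the resulting $W$ the hypothesis forces $\mu_W(k)>0$. So $\mu_V(k)=+\infty$, a contradiction.
\end{proof}

For $g\in H$, we collect the elements which are negligible with respect to $g$ in the set
\[R(g):=\{h\in H:\mu_V(h)=0\text{ whenever }\mu_V(g)\text{ is finite}\}.\]
This is a convex $\ell$-subgroup, by (G1) and the monotonicity of the $\mu_V$.

\begin{lemma}\label{lem:negligible}
Let $a,b,h\in H$.
\begin{enumerate}[(a)]
\item If $h\in R(a)$, then $\mu(ah)=\mu(a)$.
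\item If $\mu_V(h)=0$ whenever both $\mu_V(a)$ and $\mu_V(b)$ are finite, then $h\in R(a)\vee R(b)$.
\item If $|\mu(h)|\leq|\mu(a)|$, then $|h|\leq|a|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Let $V\in\Gamma$. If $\mu_V(a)$ is finite, use (G1). Otherwise apply Lemma \ref{lem:top}$(a)$ to $\mu(a)$ and $\mu(ah)$. At the resulting $W$ we have $\mu_W(h)=0$, so $\mu_W(ah)=\mu_W(a)\neq0$. Hence $\mu_V(ah)$ and $\mu_V(a)$ are the same infinity.

$(b)$ Passing to absolute values, we may assume that $a,b,h\geq1$. Set $p:=(a^2b^{-1})^+$ and $q:=(b^2a^{-1})^+$. Suppose that $\mu_V(a)$ is finite. If $\mu_V(b)$ is finite then $\mu_V(h)=0$, and otherwise $\mu_V(p)=0$. So $h\wedge p\in R(a)$, and likewise $h\wedge q\in R(b)$. If $r:=\mu_W(a)$ and $s:=\mu_W(b)$ are finite, then
\[\mu_W(h^{-1}(p\vee q))=\mu_W(p\vee q)\geq\max(2r-s,2s-r)\geq\max(r,s).\]
By Lemma \ref{lem:top}$(b)$, $h\leq p\vee q$. Hence $h=(h\wedge p)\vee(h\wedge q)\in R(a)\vee R(b)$.

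$(c)$ Apply Lemma \ref{lem:top}$(b)$ with $h_1:=a$ and $k:=|h|^{-1}|a|^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:extension}}
We argue by back-and-forth. Let $x_i\mapsto x_i'$, $1\leq i\leq n$, be an isometry; we may assume that $n\geq1$. By symmetry it suffices, given $z'\in H'$, to find $z\in H$ such that $\mu(x_i^{-1}z)=\mu'(x_i'^{-1}z')$ for all $i$.

Since $\mu$ is onto $\widehat G$, there are $g_i\in H$ with $\mu(g_i)=\mu'(x_i'^{-1}z')$. Set $z_i:=x_ig_i$ and $R_i:=R(g_i)$. By Lemma \ref{lem:negligible}$(a)$, any element common to the cosets $z_iR_i$ will do.

Suppose that $\mu_V(g_i)$ and $\mu_V(g_j)$ are finite. By (G1) in $H'$,
\[\mu_V(x_i^{-1}x_j)=\mu'_V(x_i'^{-1}x_j')=\mu_V(g_i)-\mu_V(g_j).\]
Hence $\mu_V(z_i^{-1}z_j)=\mu_V(g_i^{-1}x_i^{-1}x_jg_j)=0$. By Lemma \ref{lem:negligible}$(b)$, $z_i^{-1}z_j\in R_i\vee R_j$ for all $i,j$.

We finish as in the Chinese remainder theorem. Let $1<m\leq n$, suppose that $y\in z_iR_i$ for all $i<m$, and set $D:=\bigcap_{i<m}R_i$. By the distributivity of $\Conv(H)$ and Lemma \ref{lem:permute},
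\[y^{-1}z_m\in\bigcap_{i<m}(R_i\vee R_m)=D\vee R_m=DR_m.\]
Write $y^{-1}z_m=dr$ with $d\in D$ and $r\in R_m$. Then $yd\in z_iR_i$ for all $i\leq m$. Induction on $m$ gives $z$.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:cosets}}
Let $f:G\to A$ be the isometry from the proof of Theorem \ref{thm:main}, and let $\mu$ be the gauge of $A$. Since $f(1)=0$, we have $\mu(f(x))=\widehat x$. Consider the submonoids $S$ of $\{\widehat g:g\in G^+\}$ which are initial segments of this set. In any $\ell$-group with a $G$-gauge $\mu$, the set $\{x:|\mu(x)|\in S\}$ is a convex $\ell$-subgroup. By Lemma \ref{lem:negligible}$(c)$, every convex $\ell$-subgroup $C$ has this form, with $S=\mu(C^+)$. So $f$ matches the subgroups of $G$ and $A$ defined by the same $S$, which gives $(a)$. Since $f$ is an isometry, $x^{-1}y\in C$ if and only if $f(y)-f(x)\in f(C)$, which gives $(b)$. Finally, $\mu_V$ is an $\ell$-homomorphism from $f(V^*)$ onto $\lambda_V(V^*)$ with kernel $f(V)$, which gives $(c)$.\hfill$\Box$

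\subsection{Proof of Theorem \ref{thm:archimedean}$(a)$}
Let $G$ be countable with a unique addition. Then $G$ is abelian, and we give it the gauge of Lemma \ref{lem:gauge}. Suppose that $0<na\leq b$ for all $n\geq1$. Then $a\in R(b)=R(2b)$. By Lemma \ref{lem:negligible}$(a)$, the map which fixes $0$ and $-b$ and sends $b$ to $b+a$ is an isometry. By Proposition \ref{prop:extension} it extends to a lattice automorphism of $G$. This automorphism fixes $0$ and is not additive, a contradiction.\hfill$\Box$

\section{Lattice automorphisms and proofs of Theorems \ref{thm:ideals} and \ref{thm:ohkuma}}\label{section:unique}

An automorphism of an $\ell$-ideal has no obvious extension to the whole group. We get around this by applying it on $[0,b]$ and applying its mirror image on $[b,2b]$.

\begin{lemma}\label{lem:mirror}
Let $I$ be an $\ell$-ideal of an $\ell$-group $G$ with a unique addition. Every lattice automorphism $h$ of $I$ which preserves polars is the identity.
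\end{lemma}
\begin{proof}
For $b\in G^+$ let
\[S_b:=\{(p,u,w,q)\in G^+\times[0,b]^2\times G^+:\ p\wedge q=p\wedge u=q\wedge w=0,\ u\vee w=b\}.\]
We order $S_b$ coordinatewise, reversing the order on $p$ and $w$. The order preserving maps
\[\theta_b(x):=\bigl(x^-,\ x^+\wedge b,\ (2b-x)^+\wedge b,\ (x-2b)^+\bigr),\qquad(p,u,w,q)\mapsto-p+u+b-w+q\]
are mutually inverse bijections between $G$ and $S_b$. By (F6), it suffices to check this in a totally ordered group. There $\theta_b(x)$ is $(-x,0,b,0)$, $(0,x,b,0)$, $(0,b,2b-x,0)$ or $(0,b,0,x-2b)$, according to the position of $x$ with respect to $0,b,2b$, and these quadruples exhaust $S_b$.

Let $b\in I^+$ and $b':=h(b)$, so that $h$ maps $[0,b]$ onto $[0,b']$. For $p\in G^+$ and $u\in I^+$, we have $p\wedge u=0$ if and only if $p\wedge h(u)=0$. To see this, replace $p$ by $p\wedge(u\vee h(u))\in I$. So $(p,u,w,q)\mapsto(p,h(u),h(w),q)$ is an order isomorphism of $S_b$ onto $S_{b'}$. Through $\theta_b$ and $\theta_{b'}$ it gives a lattice automorphism of $G$ which fixes every $x\leq0$ and sends $b$ to $b'$. This automorphism is additive, so it is the identity. Hence $h(b)=b$.

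The same argument applies to $x\mapsto-h(-x)$. So $h$ fixes $x\vee0$ and $x\wedge0$ for every $x\in I$, and therefore fixes $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ideals}}
$(ii)\Rightarrow(i)$ Let $\circ$ be admissible and let $x'$ denote the inverse of $x$ for $\circ$. The map $x\mapsto-x'$ is a lattice automorphism, and it preserves polars by Lemma \ref{lem:polar}. So the inverse of $x$ is $-x$, for every admissible operation.

Fix $c\in G$ and transport $\circ$ by the lattice automorphism $z\mapsto(z\circ c)-c$. We get an admissible operation for which the inverse of $x$ is $(c\circ(x+c)'\circ c)-c$. This must be $-x$. Setting $y:=-x-c$, we obtain
\begin{equation}\label{eq:sandwich}
c\circ y\circ c=2c+y\quad\text{for all }c,y\in G.
\end{equation}
In particular $c\circ c=2c$. Let $\gamma(y):=c\circ y\circ c'$. By (\ref{eq:sandwich}),
\[\gamma(y)\circ\gamma^{-1}(y)=c\circ\bigl(y\circ(c'\circ c')\circ y\bigr)\circ c=2c+2y-2c=2y.\]
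For $y\geq0$ this gives $\gamma(y)\leq2y$ and $\gamma^{-1}(y)\leq2y$. Applying the latter to $\gamma(y)$, we get $y\leq2\gamma(y)$. So $y$ and $\gamma(y)$ have the same polar. Since $\gamma$ commutes with the absolute value for $\circ$, it preserves polars, and hence it is the identity. Thus $\circ$ is commutative, and
\[2(c\circ y)=c\circ(y\circ y)\circ c=2c+2y.\]
As $G$ is torsion-free, $c\circ y=c+y$.

$(i)\Rightarrow(iii)$ By Lemma \ref{lem:mirror}, every $\ell$-ideal satisfies $(ii)$, and we apply the previous implication to it.

$(iii)\Rightarrow(ii)$ Apply Lemma \ref{lem:mirror} with $I=G$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:ohkuma}}
Let $L$ be the free abelian group on $e_1,e_2,\dots$, and let $L_m$ be the subgroup generated by $e_1,\dots,e_m$. Choose nonzero elements $v_n\in L_{n-1}$, for $n\geq2$, so that every nonzero element of $L$ occurs among them. Let $X$ be the set of compatible total orders $\xi$ on $L$ such that
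\begin{equation}\label{eq:dense}
0<_\xi e_n<_\xi|v_n|_\xi\quad\text{for all }n\geq2.
\end{equation}
Identifying an order with its positive cone, we see that $X$ is a closed subset of $\{0,1\}^L$. It contains the lexicographical order in which $e_1$ dominates $e_2$, $e_2$ dominates $e_3$, and so on. Each $\xi\in X$ is a dense order without endpoints.

Let $G$ be the group of locally constant maps $g:X\to L$, where $g\geq0$ means that $g(\xi)\geq_\xi0$ for all $\xi$. This is an $\ell$-group, and it is countable since $X$ is compact and metrizable.

\begin{claim}\label{claim:subdirect}
$G$ is a subdirect product of copies of $\ZZ$.
\end{claim}
\noindent{\bf Proof of Claim \ref{claim:subdirect}.}
Let $g(\xi)=v\neq0$. There is a finite set $Y\ni v$ of nonzero elements such that $g(\eta)=v$ whenever $\eta\in X$ gives the members of $Y$ the same signs as $\xi$ does. Take $m$ with $Y\subseteq L_m$, and add to $Y$ the elements $e_n$ and $v_n\pm e_n$ for $2\leq n\leq m$. No nontrivial combination of the elements $|y|_\xi$, $y\in Y$, with nonnegative integer coefficients vanishes. So Gordan's theorem of the alternative, over $\QQ$, gives a homomorphism $\varphi:L_m\to\ZZ$ which is positive on all of them. Extend it by $\varphi(e_n):=0$ for $n>m$.

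Let $\eta$ be the order which compares elements by $\varphi$ and breaks ties by $\xi$. It agrees with $\xi$ on the signs of $Y$, so it satisfies (\ref{eq:dense}) for $n\leq m$. For $n>m$, condition (\ref{eq:dense}) is clear if $\varphi(v_n)\neq0$, and is inherited from $\xi$ if $\varphi(v_n)=0$. Hence $\eta\in X$. The map $k\mapsto\varphi(k(\eta))$ is an $\ell$-homomorphism from $G$ to $\ZZ$ which does not vanish at $g$, and its image is isomorphic to $\ZZ$.\hfill$\Box$
\medskip

Fix enumerations of $L$ and $\QQ$. For $\xi\in X$, let $h_\xi:(L,\leq_\xi)\to\QQ$ be the isomorphism given by Cantor's back-and-forth construction, always choosing the first suitable element. Any finite number of steps involves only finitely many comparisons in $L$. So $h_\xi(v)$ and $h_\xi^{-1}(r)$ are locally constant functions of $\xi$, for each $v\in L$ and $r\in\QQ$. Therefore $g\mapsto(\xi\mapsto h_\xi(g(\xi)))$ is a lattice isomorphism of $G$ onto the divisible $\ell$-group of locally constant maps from $X$ to $\QQ$.\hfill$\Box$

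\section{Piecewise words and proofs of Theorems \ref{thm:nilpotent} and \ref{thm:archimedean}$(b)$}\label{section:words}

Let $K$ be a nontrivial countable totally ordered group. A \emph{word} is a function $K^n\to K$ given by a product of constants, variables and inverses of variables. A \emph{cell} is a subset of $K^n$ defined by finitely many conditions $u>1$ or $u=1$, where each $u$ is a word. The finite unions of cells form a Boolean algebra. A function $K^n\to K$ is a \emph{piecewise word} if $K^n$ is a finite union of cells on each of which it agrees with a word. Piecewise words are closed under the group and lattice operations, and under substituting constants for variables.

Let $T:=K^{\omega_1}$. We denote by $G(K)$ the set of functions $T\to K$ which are piecewise words in finitely many coordinates. This is an $\ell$-subgroup of $K^T$ of cardinality $\aleph_1$. It contains the constants, which we identify with $K$, and the coordinate functions $x_\alpha$ for $\alpha<\omega_1$.

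\begin{lemma}\label{lem:local}
Let $\circ$ be an admissible operation on $G(K)$. For each $s\in T$ there is an admissible operation $\circ_s$ on $K$ such that $(f\circ g)(s)=f(s)\circ_sg(s)$ for all $f,g\in G(K)$. Each $\circ_s$ is a piecewise word.
\end{lemma}
\begin{proof}
Let $f,f',g,g'\in G(K)$, and let $U$ be the set of points at which $f=f'$ and $g=g'$. It is a finite union of cells in finitely many coordinates. So for $h\in G(K)$, the function $\pi(h)$ equal to $h$ on $U$ and to $1$ elsewhere is in $G(K)$. So is the function $\pi'(h)$ defined in the same way from $T\setminus U$. The images of $\pi$ and $\pi'$ are the polars of each other. By Lemma \ref{lem:polar} and (F5), they are subgroups for $\circ$ which commute elementwise and meet trivially, and $h=\pi(h)\circ\pi'(h)$. Hence $\pi$ is a homomorphism for $\circ$, and $f\circ g=f'\circ g'$ on $U$.

Thus $(f\circ g)(s)$ depends only on $s$, $f(s)$ and $g(s)$, and this defines $\circ_s$. Evaluation at $s$ is a surjective homomorphism for the lattice operations and for $\circ$, so $\circ_s$ is admissible.

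There are countably many functions $k\circ l$ with $k,l\in K$, and each depends on finitely many coordinates. Choose distinct $\alpha,\beta<\omega_1$ on which none of them depends. Let $s[k,l]$ be obtained from $s$ by giving the values $k$ and $l$ to the coordinates $\alpha$ and $\beta$. Then $\circ_{s[k,l]}$ and $\circ_s$ are the same operation, so
\[k\circ_sl=(x_\alpha\circ x_\beta)(s[k,l]).\]
The right side is a piecewise word in $(k,l)$, because $x_\alpha\circ x_\beta\in G(K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:archimedean}$(b)$}
Let $K:=\QQ\times\ZZ$, ordered lexicographically with the first coordinate dominant. Let $e:=(0,1)$ be its least strictly positive element. The $\ell$-group $G(K)$ contains $K$, so it is not archimedean. By Lemma \ref{lem:local}, it suffices to show that an admissible operation $\circ$ on $K$ which is a piecewise word is the addition.

For $n\geq1$ and $p=(r,m)\in K$, the set $\{y:ny>p\}$ is the final segment with least element $(r/n,\lfloor m/n\rfloor+1)$. Also $ny\geq p$ is equivalent to $ny>p-e$. So every cell in $K$ is a Boolean combination of sets $\{y:y\geq t\}$ with $t\in K$.

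Fix $c\in K$ and let $E:=\{y:c\circ y=c+y\}$. This is a finite union of cells, hence a Boolean combination of finitely many sets $\{y:y\geq t_i\}$. Its characteristic function is therefore constant on each of the intervals cut out by these sets. The order automorphism $y\mapsto c\circ y$ commutes with the successor map $y\mapsto y+e$. So $t_i\in E$ if and only if $t_i-e\in E$, and the constants on adjacent intervals agree. Since $0\in E$, we get $E=K$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:nilpotent}}
Let $K$ be the Heisenberg group, that is, $\ZZ^3$ with the product
\[(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab'),\]
ordered lexicographically from the left. Then $G(K)$ is a subdirect power of $K$, so it is nilpotent of class $2$. Suppose that its lattice is isomorphic to that of an abelian $\ell$-group. Composing the isomorphism with a translation, we get a commutative admissible operation on $G(K)$. By Lemma \ref{lem:local}, $K$ has a commutative admissible operation $\circ$ which is a piecewise word. We show that this is impossible.

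Write $a(x)$ and $b(x)$ for the first two coordinates of $x$. Set $\zeta:=(0,0,1)$ and $\delta(x,y):=a(x)b(y)-a(y)b(x)$. Then $\zeta$ generates the center and $xy=yx\zeta^{\delta(x,y)}$. Hence every word in two variables has the form
\begin{equation}\label{eq:word}
w(x,y)=k\,x^iy^j\zeta^{\beta(x,y)},\qquad\beta(x,y)=n\delta(x,y)+\lambda(x)+\lambda'(y).
\end{equation}
Here $k\in K$, the numbers $i,j,n$ are integers, and $\lambda,\lambda'$ are integer combinations of the functions $a$ and $b$.

Consider pairs $(x,y)$ of sequences in $K$, indexed by an integer $t\to\infty$. Call such a pair \emph{steep} if the sequences $1,\ b(x),\ a(x),\ b(y),\ a(y)$ are eventually positive, each is negligible with respect to the next, and $a(x)b(y)=o(a(y)b(x))$.

\begin{claim}\label{claim:steep}
There is a single word $w$ such that $x\circ y=w(x,y)$ eventually, for every steep pair $(x,y)$.
\end{claim}
\noindent{\bf Proof of Claim \ref{claim:steep}.}
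It suffices to show that each word (\ref{eq:word}) has an eventual sign which does not depend on the steep pair. Indeed, one of the cells used for $\circ$ then eventually contains every steep pair. If $j\neq0$, the sign is that of $j$. If $j=0\neq i$, it is that of $i$. If $i=j=0$ and $k$ is not central, it is that of $k$. In the remaining case the word is $\zeta^{m+\beta(x,y)}$ for a constant $m$. If $n\neq0$, its sign is that of $-n$. If $n=0$, it is the sign of the first nonzero coefficient among those of $a(y),b(y),a(x),b(x),1$ in the exponent, and the word is trivial if there is none.\hfill$\Box$
\medskip

Write $w$ as in (\ref{eq:word}), and take
\[x:=(t^2,t,0),\qquad y:=(t^6,t^3,0),\qquad z:=(t^{14},t^7,0).\]
The pairs $(x,y)$, $(x,z)$ and $(y,z)$ are steep. Since $x\circ y\geq y$, we have $j\geq1$. It follows that $(x\circ y,z)$ and $(y,x\circ z)$ are steep as well. From $(x\circ y)\circ z=y\circ(x\circ z)$ we get, for all large $t$,
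\begin{equation}\label{eq:assoc}
w(w(x,y),z)=w(y,w(x,z)).
\end{equation}
In the first coordinate, the coefficients of $t^{14}$ and $t^2$ give $j=j^2$ and $i^2=ij$. So $j=1$ and $i\in\{0,1\}$.

\noindent\textbf{Case 1.} $i=0$. Modulo the center, (\ref{eq:assoc}) reads $kz=k^2z$, so $k$ is central. Then $w(x,y)$ and $y$ agree modulo the center, and $w(w(x,y),z)=w(y,z)$. This says that $x\circ y\circ z=y\circ z$, so $x=1$, a contradiction.

\noindent\textbf{Case 2.} $i=1$. Since $kxy=ykx\zeta^{\delta(kx,y)}$, equation (\ref{eq:assoc}) becomes
\[\delta(kx,y)+\beta(x,y)+\beta(kxy,z)-\beta(x,z)-\beta(y,kxz)=0.\]
When we expand it, the terms in $\delta(x,z)$ and $\delta(y,z)$ cancel. What remains is $(2n+1)\delta(x,y)$ plus a fixed combination of $1,t,t^2,t^3,t^6,t^7,t^{14}$. Since $\delta(x,y)=t^5-t^7$, the coefficient of $t^5$ gives $2n+1=0$, a contradiction.\hfill$\Box$
\medskip

The proof of Lemma \ref{lem:local} relies on the many direct factors of $G(K)$, so it says nothing about chains. We do not know the answer to the following question.

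\begin{problem}
Is every uncountable totally ordered group order-isomorphic to an abelian one?
\end{problem}

\end{document}
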